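\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\dt}{\,\mathrm{d}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\es}{\eta^\star_\varphi}

\title{A short proof of conditional asymptotic normality\\ for generalized cut posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalized cut posterior, the parameters of a trusted module are learned first, and those of a suspect module are then learned conditionally through a loss function. The main theorem of Frazier and Nott states that this conditional posterior is asymptotically Gaussian in a moment-weighted total variation distance, with mean and covariance depending on the conditioning value. We derive the theorem from one pointwise inequality that holds on the whole parameter space. The inequality follows from convexity of the exponential, and it remains only to integrate it and normalize. The proof takes about a page and uses no random recentring, Gaussian tail estimate, dominated convergence theorem or earlier Bernstein--von Mises result. We also show by example that two conditions used tacitly in the original proof cannot be omitted.
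\end{abstract}

\section{Introduction}

A Bayesian model that combines several data sources is often built from submodels, or modules, which do not all deserve the same trust. Cutting feedback prevents a suspect module from affecting inference about the parameters of a reliable one \citep{liu2009,plummer2015}. Another response to misspecification is to update beliefs with a loss function in place of a likelihood \citep{bissiri2016}. \citet{frazier2022} bring the two ideas together. Their Theorem~1 gives a normal approximation to the posterior of the second module's parameters conditional on those of the first, and it underlies their computational methods and diagnostics. For related results on joint distributions, see \citet{pompe2021} and \citet{winter2026}.

The original proof adapts the arguments of \citet[Section 6.8]{lehmann1998} and \citet{chernozhukov2003}. It moves the posterior to a random centre and treats three regions of integration in turn. The most economical earlier argument we know for a theorem of this kind is that of \citet[Theorem 4]{miller2021}, which uses the generalized dominated convergence theorem. Closest to ours in technique is \citet{helin2022}, who bound the difference of two unnormalized densities by separate near-range and far-range integrals. Section~\ref{sec:compare} compares these arguments with ours and records what we borrow.

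This paper makes two contributions. The first, and main, one is a simpler proof of the theorem of \citet{frazier2022}. Let $q_n$ be the approximating normal density of the local parameter $t$, and let $f_n$ be the posterior density rescaled to agree with $q_n$ at the origin. We show that, for each $\varepsilon\in(0,1)$, with probability tending to one,
$$
|f_n(t)-q_n(t)|\le \varepsilon\, e^{a(1+\|t\|^2)}q_n(t)+Ce^{-cn}\times(\text{prior density})\qquad\text{for all }t,
$$
where $a>0$ is small and does not depend on $\varepsilon$. The first term integrates to $\varepsilon\,O_p(1)$ and the second to $o(1)$, which gives the theorem. The second contribution concerns the statement. The original proof uses positivity of the prior at the target and a two-sided bound on a remainder, although the printed assumptions omit both. We show that the conclusion can fail without either one.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, and $\lambda_{\min}$ for the smallest eigenvalue. The normal density with mean $\mu$ and covariance $\Sigma$ is $N\{\cdot\,;\mu,\Sigma\}$. The letter $C$ stands for finite constants that do not depend on the data, $n$, $t$ or $\varepsilon$. Probabilities refer to the true law of the data, and are outer probabilities where measurability is in doubt.

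\section{Motivation and Framework}

\subsection{Two module system}

We work in the setting of \citet{plummer2015}. The first module has data $\bz$ and parameter $\varphi\in\Phi\subseteq\mathbb{R}^{d_\varphi}$. The second has data $\bw=(w_1,\dots,w_n)$ and involves both $\varphi$ and a further parameter $\eta\in\mathcal{E}\subseteq\mathbb{R}^d$. Our $n$ and $d$ are the $n_2$ and $d_\eta$ of \citet{frazier2022}. The prior is $\pi(\varphi)\pi(\eta|\varphi)$, where each $\pi(\cdot|\varphi)$ is a probability density, extended by zero outside $\mathcal{E}$.

\subsection{Cutting Feedback with Generalized Posteriors}

Let $-M_n(\eta|\varphi)$ be the empirical loss of the second module, and fix a learning rate $\nu>0$. The generalized cut posterior is $\pi_\cut(\varphi|\bz)\pi(\eta|\bw,\varphi)$. Its first factor is computed from module one alone, and its second is
$$
\pi(\eta|\bw,\varphi)=\frac{\pi(\eta|\varphi)\exp\{\nu M_n(\eta|\varphi)\}}{\int_{\mathcal{E}}\pi(\eta'|\varphi)\exp\{\nu M_n(\eta'|\varphi)\}\dt\eta'} .
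$$
Sampling from the cut posterior requires a draw from this conditional density for every draw of $\varphi$. A normal approximation makes that step cheap.

\section{The Behavior of $\pi(\eta|\bw,\varphi)$}

\subsection{Maintained Assumptions and Main Results}\label{sec:main}

Let $\varphi^\star$ be the target of the first module and, for some $\delta>0$, put $\Phi_\delta:=\{\varphi\in\Phi:\|\varphi-\varphi^\star\|\le\delta\}$. The conditions below are Assumptions 2--4 of \citet{frazier2022}, read as explained in Remark~\ref{rem:reading}. Their Assumption~1 concerns the first module and is not needed. The quantities $\mathbb{M}$, $\es$ and $J$ are nonrandom.

\begin{assumption}\label{ass:ident}
(i) For some function $\mathbb{M}$,
$$U_n:=\sup_{\varphi\in\Phi_\delta,\,\eta\in\mathcal{E}}|n^{-1}M_n(\eta|\varphi)-\mathbb{M}(\eta|\varphi)|=o_p(1).$$
(ii) There are points $\es\in\mathrm{Int}(\mathcal{E})$, and for each $\rho>0$ a number $\kappa(\rho)>0$, such that $\mathbb{M}(\eta|\varphi)-\mathbb{M}(\es|\varphi)\le-\kappa(\rho)$ whenever $\varphi\in\Phi_\delta$, $\eta\in\mathcal{E}$ and $\|\eta-\es\|\ge\rho$.
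\end{assumption}

\begin{assumption}\label{ass:prior}
(i) For $\varphi\in\Phi_\delta$, the density $\pi(\cdot|\varphi)$ is continuous on $\mathcal{E}$ and positive at $\es$. (ii) The moments $\int\|\eta\|\pi(\eta|\varphi)\dt\eta$ are bounded over $\Phi_\delta$.
\end{assumption}

\begin{assumption}\label{ass:expand}
For $\varphi\in\Phi_\delta$ the criterion has an expansion
$$
M_n(\eta|\varphi)-M_n(\es|\varphi)=(\eta-\es)^\top\Delta_n(\es|\varphi)-\frac n2(\eta-\es)^\top J(\eta|\varphi)(\eta-\es)+R_n(\eta,\varphi),
$$
in which (i) $\Delta_n(\es|\varphi)/\sqrt n=O_p(1)$ for each $\varphi$; (ii) $J(\cdot|\varphi)$ is continuous near $\es$, and $J(\es|\varphi)$ is symmetric positive-definite, for each $\varphi$; (iii) for some $\delta_2>0$,
$$
V_n:=\sup_{\varphi\in\Phi_\delta}\ \sup_{\|\eta-\es\|\le\delta_2}\frac{|R_n(\eta,\varphi)|}{1+n\|\eta-\es\|^2}=o_p(1).
$$
\end{assumption}

\begin{remark}\label{rem:reading}
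The printed assumptions of \citet{frazier2022} lack the positivity in Assumption~\ref{ass:prior}(i) and the absolute value in Assumption~\ref{ass:expand}(iii). Their proof uses both: it divides by a constant whose limit is proportional to $\pi(\es|\varphi)$, and it bounds $|R_n|$. Section~\ref{sec:examples} shows that neither can be omitted. They also impose Assumption~\ref{ass:expand}(iii) for every $\delta_2$, whereas one value suffices here.
\end{remark}

Fix $\varphi\in\Phi_\delta$. From now on, $\eta$ and the local parameter $t\in\mathbb{R}^d$ are linked by $\eta=\es+t/\sqrt n$, so that $t$ has posterior density $\pi(t|\bw,\varphi)=n^{-d/2}\pi(\eta|\bw,\varphi)$. Put
$$
J_\varphi:=J(\es|\varphi),\qquad Z_n:=J_\varphi^{-1}\Delta_n(\es|\varphi)/\sqrt n .
$$
The two functions to be compared are
\begin{align}
q_n(t)&:=N\{t;Z_n,[\nu J_\varphi]^{-1}\}=q_n(0)\exp\{\nu t^\top J_\varphi Z_n-\nu t^\top J_\varphi t/2\},\label{eq:q}\\
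f_n(t)&:=q_n(0)\,\frac{\pi(\eta|\varphi)}{\pi(\es|\varphi)}\exp\{\nu M_n(\eta|\varphi)-\nu M_n(\es|\varphi)\},\label{eq:f}
\end{align}
with $f_n(t)=0$ for $\eta\notin\mathcal{E}$. The posterior of $t$ is proportional to $f_n$. Also $q_n(0)\le C$, because the covariance of $q_n$ is fixed. Finally, let
$$
a:=\nu\lambda_{\min}(J_\varphi)/4,\qquad h(t):=a(1+\|t\|^2).
$$

\begin{lemma}\label{lem:key}
Under Assumptions \ref{ass:ident}--\ref{ass:expand}, for each $\varepsilon\in(0,1)$ there is a $c>0$ such that, with probability tending to one,
\begin{equation}\label{eq:key}
|f_n(t)-q_n(t)|\le\varepsilon\, e^{h(t)}q_n(t)+Ce^{-cn}\pi(\eta|\varphi)\qquad\text{for all }t\in\mathbb{R}^d .
\end{equation}
\end{lemma}

Integrating \eqref{eq:key} and normalizing gives the main result. All proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:ident}--\ref{ass:expand}, for each $\varphi\in\Phi_\delta$ the conditional posterior exists with probability tending to one, and
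$$
T_n(\varphi):=\int_{\mathbb{R}^d}(1+\|t\|)\left|\pi(t|\bw,\varphi)-N\{t;Z_n,[\nu J_\varphi]^{-1}\}\right|\dt t=o_p(1).
$$
\end{theorem}

Theorem~1 of \citet{frazier2022} has the weight $\|t\|$ and integrates over a subset of $\mathbb{R}^d$, so it is contained in Theorem~\ref{thm:main}. Both results hold for each fixed $\varphi$, and Section~\ref{sec:uniform} shows that the assumptions do not imply uniformity. A uniform version follows from the same proof under the following additional conditions.

\begin{corollary}\label{cor:uniform}
In addition to Assumptions \ref{ass:ident}--\ref{ass:expand}, suppose that $\Phi_\delta$ is compact, $\varphi\mapsto\es$ is continuous, $\pi(\eta|\varphi)$ and $J(\eta|\varphi)$ are jointly continuous on $\mathcal{E}\times\Phi_\delta$, and $\sup_{\varphi\in\Phi_\delta}\|\Delta_n(\es|\varphi)\|/\sqrt n=O_p(1)$. Then $\sup_{\varphi\in\Phi_\delta}T_n(\varphi)=o_p(1)$.
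\end{corollary}

\subsection{Comparison with earlier proofs}\label{sec:compare}

Several ingredients of our proof are standard. Comparing unnormalized densities, and bounding the posterior far from the target by an exponentially small multiple of the prior, belong to the classical argument \citep{lehmann1998,chernozhukov2003}. Expanding about the nonrandom target and keeping the linear term is Le Cam's device, used for example by \citet{kleijn2012} and in the quadratic bracketing of \citet{spokoiny2013}. The bound $|e^r-1|\le e^{|r|}-1$ for the log density ratio $r$, and an unweighted form of our normalization step, appear in \citet{helin2022}.

The simplification comes from using the majorant $\varepsilon e^{h}q_n$ for two purposes. On a small fixed ball around $\es$ we have $|r|\le\varepsilon h$, and convexity gives $e^{\varepsilon h}-1\le\varepsilon e^{h}$. This takes $\varepsilon$ outside the integral, so no limit has to be exchanged with an integral. Off the ball, $\varepsilon e^h\ge1$ for large $n$, so the same term already covers the Gaussian tail. We have not seen the argument arranged in this way, although each step is elementary.

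By comparison, \citet{frazier2022} recentre at a random point and split the integral into a bounded, an intermediate and a distant region. They bound the intermediate part by three further terms and take limits in $n$ and in two cutoffs. Lemma~\ref{lem:key} replaces all of these steps.

The proof of \citet{miller2021} combines a division into regions, adapted from \citet{ghosh2003}, with generalized dominated convergence. That theorem requires pointwise limits of the integrands and of a sequence of majorants, together with convergence of the majorants' integrals. Miller's result concerns deterministic sequences, with a centred expansion, a cubic remainder and no moment weight. Adapting it to Theorem~\ref{thm:main} would also require handling $Z_n$, which need not converge, and passing from convergence in probability to deterministic sequences. None of these steps arises here, since \eqref{eq:key} compares $f_n$ and $q_n$ at the same $n$.

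\citet{helin2022} also work at fixed $n$, with the different aim of obtaining explicit error bounds. They assume bounded third derivatives and a global quadratic bound on the log posterior, and they evaluate a separate tail integral. Finally, the general theorem of \citet{kleijn2012} takes posterior contraction at the local rate as a hypothesis, which would have to be proved first.

\section{Examples}\label{sec:examples}

Three examples explain the form of the statement. In each, $\Phi=\mathcal{E}=\mathbb{R}$, $\nu=1$, $\es=0$ and $\Delta_n=0$, and the losses do not depend on the data. The first module has loss $\varphi^2/2$ per observation and a standard normal prior, so it satisfies Assumption~1 of \citet{frazier2022} with $\varphi^\star=0$. Let $\mu:=\int|t|N\{t;0,1\}\dt t$. We use the fact that $\int|t|\,|\pi(t|\bw,\varphi)-q_n(t)|\dt t$ is at least the absolute difference between the means of $|t|$ under the two densities.

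\subsection{A prior that vanishes at the target}

Take $M_n(\eta|\varphi)=-n\eta^2/2$ and $\pi(\eta|\varphi)=\eta^2N\{\eta;0,1\}$. With $J=1$ and $R_n=0$, every assumption holds except positivity. The posterior of $t$ is proportional to $t^2\exp\{-(1+1/n)t^2/2\}$, so the posterior mean of $|t|$ tends to $2\mu$. Under $q_n$ that mean is $\mu$, and the conclusion fails.

\subsection{A remainder bounded on one side}

Take $M_n(\eta|\varphi)=-n\eta^2$ and a standard normal prior, and expand with $J=1$ and $R_n=-n\eta^2/2$. Without the absolute value, the supremum in Assumption~\ref{ass:expand}(iii) is zero, and all other assumptions hold. The posterior of $t$ is centred normal with variance $(2+1/n)^{-1}$. The posterior mean of $|t|$ therefore tends to $\mu/\sqrt2\ne\mu$, and the conclusion fails again.

\subsection{Failure of uniformity}\label{sec:uniform}

Take a standard normal prior and $M_n(\eta|\varphi)=-n\{j(\varphi)\eta^2/2+\eta^4\}$, where $j(0)=1$ and $j(\varphi)=|\varphi|$ otherwise. Assumptions \ref{ass:ident}--\ref{ass:expand} hold with $\kappa(\rho)=\rho^4$, $J(\eta|\varphi)=j(\varphi)+2\eta^2$ and $R_n=0$. For fixed $n$, the posterior mean of $|t|$ is bounded over $\Phi_\delta$, since $j$ is nonnegative and bounded there. Under $q_n$ the mean is $\mu/\sqrt{j(\varphi)}$, which is unbounded. Hence $\sup_{\varphi\in\Phi_\delta}T_n(\varphi)=\infty$ for every $n$.

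\section{Discussion}

Conditional asymptotic normality of the generalized cut posterior rests on two facts. Near the target, the log ratio of the rescaled posterior to its normal approximation is bounded by a small multiple of $1+\|t\|^2$. Away from the target, the rescaled posterior is bounded by an exponentially small multiple of the prior. Inequality \eqref{eq:key} puts the two in a form that can be integrated directly. The argument does not use the modular structure, so it also applies to an ordinary generalized posterior, on taking $\Phi$ to be a single point. Like the original theorem, it concerns fixed dimension and gives no rate of convergence.

\appendix
\section{Proofs of Main Results}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Assumptions \ref{ass:prior}(i) and \ref{ass:expand}(ii), there is a ball $B\subseteq\mathcal{E}$ with centre $\es$ and radius $\rho\in(0,\delta_2]$ on which
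$$
\left|\log\frac{\pi(\eta|\varphi)}{\pi(\es|\varphi)}\right|\le\frac{\varepsilon a}{2}
\qquad\text{and}\qquad \nu\|J(\eta|\varphi)-J_\varphi\|\le\varepsilon a .
$$
Take $n$ so large that $\varepsilon e^{a\rho^2n}\ge1$. We work on the event $\{\nu V_n\le\varepsilon a/2,\ U_n\le\kappa(\rho)/4\}$, whose probability tends to one.

If $\eta\in B$, insert the expansion of Assumption~\ref{ass:expand} into \eqref{eq:f} and divide by \eqref{eq:q}. The linear terms cancel, leaving
$$
r:=\log\frac{f_n(t)}{q_n(t)}=\log\frac{\pi(\eta|\varphi)}{\pi(\es|\varphi)}-\frac\nu2t^\top\{J(\eta|\varphi)-J_\varphi\}t+\nu R_n(\eta,\varphi).
$$
Thus $|r|\le\varepsilon a/2+\varepsilon a\|t\|^2/2+\varepsilon h(t)/2=\varepsilon h(t)$. Convexity gives $e^{\varepsilon h}\le1-\varepsilon+\varepsilon e^{h}$, and so
$$
|f_n-q_n|=|e^r-1|\,q_n\le(e^{\varepsilon h}-1)q_n\le\varepsilon e^{h}q_n .
$$

If $\eta\notin B$, then $h(t)\ge a\rho^2n$, so $q_n\le\varepsilon e^hq_n$. Moreover, either $\eta\notin\mathcal{E}$ and $f_n(t)=0$, or Assumption~\ref{ass:ident} gives
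$$
M_n(\eta|\varphi)-M_n(\es|\varphi)\le-n\kappa(\rho)+2nU_n\le-n\kappa(\rho)/2 .
$$
In both cases $f_n(t)\le Ce^{-cn}\pi(\eta|\varphi)$ with $c=\nu\kappa(\rho)/2$. Since $|f_n-q_n|\le q_n+f_n$, \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:q} and the inequality $\nu t^\top J_\varphi t/2\ge2a\|t\|^2$,
\begin{equation}\label{eq:K}
K_n:=\int(1+\|t\|)e^{h(t)}q_n(t)\dt t\le C\int(1+\|t\|)\,e^{\nu\|J_\varphi Z_n\|\|t\|-a\|t\|^2}\dt t=O_p(1).
\end{equation}
The last step holds because the integral is a finite increasing function of $\|J_\varphi Z_n\|$, which is $O_p(1)$ by Assumption~\ref{ass:expand}(i).

Multiply \eqref{eq:key} by $1+\|t\|$ and integrate over $\mathbb{R}^d$. With probability tending to one,
$$
D_n:=\int(1+\|t\|)|f_n-q_n|\dt t\le\varepsilon K_n+Ce^{-cn}n^{d/2}\int(1+\sqrt n\|\eta-\es\|)\pi(\eta|\varphi)\dt\eta .
$$
The last term tends to zero by Assumption~\ref{ass:prior}(ii). Since $\varepsilon$ is arbitrary and $K_n=O_p(1)$ does not depend on it, $D_n=o_p(1)$.

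Finally, $F_n:=\int f_n\dt t$ satisfies $|F_n-1|\le D_n$. When $D_n<1$, the posterior of $t$ therefore exists and equals $f_n/F_n$. From $f_n/F_n-q_n=\{(f_n-q_n)+(1-F_n)q_n\}/F_n$ we conclude that
\[
T_n(\varphi)\le\frac{D_n(1+K_n)}{1-D_n}=o_p(1).\qedhere
\]
\end{proof}

\begin{remark}
The same proof gives two variants. If $\pi(\cdot|\varphi)$ has a finite moment of order $k$, the weight $1+\|t\|$ may be replaced throughout by $1+\|t\|^k$. Also, Assumption~\ref{ass:expand}(iii) may be weakened, as in \citet{chernozhukov2003}, to the following: for all $x,\gamma>0$ there is a radius $\delta_2$ for which $\limsup_n\Pr(V_n>x)\le\gamma$. Taking $x=\varepsilon a/(2\nu)$ gives \eqref{eq:key} with probability at least $1-\gamma-o(1)$. This still implies $D_n=o_p(1)$, as $\gamma$ is arbitrary.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
By continuity and compactness, $\|\es\|$ and $\|J_\varphi\|$ are bounded over $\Phi_\delta$. Likewise, $\lambda_{\min}(J_\varphi)$, $\pi(\es|\varphi)$ and the distance from $\es$ to $\mathbb{R}^d\setminus\mathcal{E}$ are bounded away from zero. Replace $a$ by its infimum over $\Phi_\delta$, which is allowed because the proofs above use only $0<a\le\nu\lambda_{\min}(J_\varphi)/4$.

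For small $\rho_0>0$, the set $\{(\eta,\varphi):\varphi\in\Phi_\delta,\ \|\eta-\es\|\le\rho_0\}$ is a compact subset of $\mathcal{E}\times\Phi_\delta$, so the prior and $J$ are uniformly continuous on it. Hence $\rho$, $c$, $C$ and the event in the proof of Lemma~\ref{lem:key} can be chosen independently of $\varphi$. The condition on $\Delta_n$ and \eqref{eq:K} give $\sup_\varphi K_n=O_p(1)$, and Assumption~\ref{ass:prior}(ii) is uniform in $\varphi$. Taking suprema in the bounds for $D_n$ and $T_n(\varphi)$ proves the claim.
\end{proof}

\end{document}
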